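\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}{Fact}
\numberwithin{equation}{section}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\newcommand{\nonM}{\operatorname{non}(\mathcal M)}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\bv}[1]{\|#1\|}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}

\title{On the possible values of the splitting number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{splitting number, singular cardinals, matrix forcing,
Boolean retractions}
\subjclass[2020]{03E17, 03E35}

\begin{document}

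\begin{abstract}
Over any model of ZFC, any cardinal of uncountable cofinality can be
made the splitting number $\mathfrak s$ by ccc forcing. A singular
$\mathfrak s$ can satisfy
$\mathfrak p=\mathfrak b=\cf(\mathfrak s)<\mathfrak s=\nonM$.
Over a model of GCH, we determine exactly which pairs
$(\mathfrak s,\mathfrak d)$ can be forced without changing
cofinalities. The method is a matrix iteration equipped with countably
many Boolean retractions onto each row.
\end{abstract}
\maketitle

\section{Introduction}

Our notation for cardinal invariants is that of \cite{Blass}.
A set $y\subseteq\omega$ \textit{splits} a set $x$ if $x\cap y$ and
$x\setminus y$ are both infinite, and $\mathfrak s$ is the least size
of a family such that each infinite subset of $\omega$ is split by one
of its members. We write $\mathcal M$ for the meager ideal, and we use
the standard inequalities
$\aleph_1\leq\mathfrak p\leq\mathfrak h\leq\mathfrak b$,
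$\mathfrak s\leq\nonM$, and $\covM\leq\mathfrak d\leq\mathfrak c$.
Two known restrictions on $\mathfrak s$ involve cofinalities.

\begin{proposition}\label{zfc}
$\mathfrak h\leq\cf(\mathfrak s)$ and $\mathfrak s\leq\cf(\mathfrak d)$.
\end{proposition}

\begin{proof}
Write a splitting family as a union of $\cf(\mathfrak s)$ families of
size less than $\mathfrak s$. For each of these, the infinite sets
split by none of its members form a dense open subset of
$([\omega]^\omega,\subseteq^*)$. These dense open sets have empty
intersection, which gives the first inequality. The second is a
theorem of Mildenberger \cite{Mild}.
\end{proof}

Dow and Shelah \cite{DS} proved that $\mathfrak s$ can be singular:
for each regular uncountable $\kappa$, some $\lambda>\kappa$ of
cofinality $\kappa$ becomes $\mathfrak s$ in a ccc extension. Their
construction requires $\lambda$ to be a strong limit in the ground
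model, which for singular $\lambda$ is automatic under GCH. It adds
dominating reals cofinally often and gives $\mathfrak s<\mathfrak b$.
Models of $\mathfrak b<\mathfrak s$ with arbitrary regular values are
due to Brendle and Fischer \cite{BF}; see also \cite{DS2}. We remove
the assumption on $\lambda$ and obtain singular values of
$\mathfrak s$ above $\mathfrak b$.

\begin{theorem}\label{main}
Let $\kappa<\lambda\leq\nu$ be cardinals such that $\kappa$ is regular
and uncountable, $\cf(\lambda)\in\{\kappa,\lambda\}$, and
$\nu^{<\lambda}=\nu$. Then there is a ccc poset forcing
\[
\mathfrak p=\mathfrak h=\mathfrak b=\kappa,\qquad
\mathfrak s=\nonM=\lambda,\qquad
\covM=\mathfrak d=\mathfrak c=\nu .
\]
\end{theorem}

\begin{corollary}\label{all}
Let $\lambda$ and $\nu$ be infinite cardinals.
\begin{enumerate}
\item Some ccc poset forces $\mathfrak s=\lambda$ if and only if
$\cf(\lambda)>\omega$.
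\item Assume GCH. Some cofinality preserving poset forces
$\mathfrak s=\lambda$ and $\mathfrak d=\nu$ if and only if
$\cf(\lambda)>\omega$ and $\lambda\leq\cf(\nu)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The conditions are necessary by Proposition \ref{zfc}. For
sufficiency, take $\nu=2^\lambda$ in (1), so that
$\nu^{<\lambda}=\nu$ in both parts. If $\lambda=\aleph_1$, add $\nu$
Cohen reals. Otherwise apply Theorem \ref{main}, with
$\kappa=\aleph_1$ if $\lambda$ is regular and $\kappa=\cf(\lambda)$ if
it is singular.
\end{proof}

For example, it is consistent that $\mathfrak b=\aleph_1$,
$\mathfrak s=\nonM=\aleph_{\omega_1}$ and
$\mathfrak c=\aleph_{\omega_1+1}$. For every singular $\lambda$ the
theorem attains the bound $\mathfrak h\leq\cf(\mathfrak s)$. We do not
determine all possible pairs $(\mathfrak b,\mathfrak s)$. In
particular, we leave open whether a singular $\mathfrak s$ can satisfy
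$\cf(\mathfrak s)\neq\mathfrak b<\mathfrak s$.

We use a matrix iteration, a method of Blass and Shelah \cite{BS}
developed further in \cite{BF}. The overall plan comes from \cite{DS}:
there are $\kappa$ rows, every real appears in some row, and each row
only diagonalizes filters of bounded character. The difficulty is to
find small filters that decide a given family of sets while keeping
the rows completely embedded. Our solution, which uses no result of
\cite{DS}, is to carry retractions onto the rows through the iteration
and to read the filters off from them.

\section{A non-meager family}

We force with complete ccc Boolean algebras, and $B^+$ denotes
$B\setminus\{0\}$. A \textit{name} over $B$ is an element $y$ of
$B^\omega$, regarded as the name for a subset of $\omega$ with
$\bv{x\in y}=y(x)$. The names form a Boolean algebra under the
pointwise operations, which we write as set operations. For $b\in B$,
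the constant name with value $b$ is $\bar b$; thus $\bar 1$ is
$\omega$. If $A$ is a complete subalgebra of $B$ and
$y,y'\in A^\omega$, then $\bv{y\subseteq y'}\in A$.

Let $C$ be the set of finite sequences of finite subsets of $\omega$.
For $s\in2^{<\omega}$ and $E\subseteq\omega$, put
\[
[s,E]=\{X\subseteq\omega: X\cap|s|=s^{-1}(1)\text{ and }
X\setminus|s|\subseteq E\}.
\]

\begin{definition}
A filter base over $B$ is a set $\F\subseteq B^\omega$ that contains
$\omega$, is closed under finite intersections, and consists of names
forced to be infinite. We let $Q(\F)=C\times2^{<\omega}\times\F$. In
the extension by $B$, this set is ordered by
$(t',s',E')\leq(t,s,E)$ if $t\subseteq t'$, $s\subseteq s'$ and
$[s',E']\subseteq[s,E]$. The completion of $B*Q(\F)$ is denoted
$B[\F]$.
\end{definition}

So $Q(\F)$ is the product of Cohen forcing and the Mathias--Prikry
poset of $\F$, and it is $\sigma$-centered. It adds a Cohen function
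$g:\omega\to[\omega]^{<\omega}$ and an infinite set $\ell$ almost
contained in each member of $\F$. In $B[\F]$, the condition
$q=(t,s,E)$ is the element
$\bv q=\bv{t\subseteq g\text{ and }\ell\in[s,E]}$. We record two
properties of these elements.
\begin{enumerate}
\item[(Q1)] The elements $b\wedge\bv q$, for $b\in B^+$ and
$q\in Q(\F)$, are nonzero and form a dense subset of $B[\F]$.
\item[(Q2)] Let $|s|\leq|s'|$. Then
$\bv{(t,s,E)}\wedge\bv{(t',s',E')}$ is $0$ unless $s\subseteq s'$ and
$t,t'$ are comparable. In that case it equals
\[
\bv{(t\cup t',s',E\cap E')}\wedge
\bigwedge\{E(x):|s|\leq x<|s'|,\ s'(x)=1\}.
\]
\end{enumerate}

Consider a finite support iteration
$\langle B^\alpha:\alpha\leq\gamma\rangle$ with $B^0=\{0,1\}$ and
$B^{\alpha+1}=B^\alpha[\F_\alpha]$. At a limit $\delta$, the algebra
$B^\delta$ is the completion of $\bigcup_{\alpha<\delta}B^\alpha$.
Let $g_\alpha$ and $\ell_\alpha$ be the generic objects added at stage
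$\alpha$. If $p$ is a finite function with $p(\alpha)\in Q(\F_\alpha)$
for $\alpha\in\dom(p)$, then
$\bv p=\bigwedge_{\alpha\in\dom(p)}\bv{p(\alpha)}$ is nonzero by (Q1).

\begin{definition}\label{thin}
A complete subalgebra $A$ of $B^\gamma$ is $\theta$-thin if there are
sets $M_\alpha\subseteq2^{<\omega}\times\F_\alpha$ of size less than
$\theta$, each containing $(\emptyset,\omega)$, such that the elements
$\bv p$ with $p(\alpha)\in C\times M_\alpha$ for all
$\alpha\in\dom(p)$ form a dense subset of $A$.
\end{definition}

The next lemma is a form of the familiar fact that iterations of small
posets keep a large set of Cohen reals non-meager (see
\cite{JS,Brendle}). We work in the space $([\omega]^{<\omega})^\omega$,
a copy of the Baire space, and $[T]$ is the set of branches of a tree
$T\subseteq C$.

\begin{lemma}\label{luzin}
Let $\theta$ be regular and uncountable and let $A\subseteq B^\gamma$
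be $\theta$-thin. Suppose that $T$ is forced to be a subtree of $C$
such that every member of $C$ has an extension outside $T$, and that
$\bv{t\in T}\in A$ for all $t\in C$. Then
$\bv{g_\alpha\in[T]}\neq0$ for fewer than $\theta$ many $\alpha$.
\end{lemma}

\begin{proof}
Let $P$ be the set of functions $p$ in Definition \ref{thin}. The
values $\bv{t\subseteq g_\alpha}$ are in $A$, and hence so is
$\bv{g_\alpha\in[T]}$. If the lemma fails, then for $\theta$ many
$\alpha$ we can choose $p_\alpha\in P$ with $\alpha\in\dom(p_\alpha)$
and $\bv{p_\alpha}\leq\bv{g_\alpha\in[T]}$. Pass to an infinite set of
such $\alpha$ for which the domains form a $\Delta$-system with root
$w$, $\alpha\notin w$, $p_\alpha\restriction w$ is a fixed function
$p^*$, and the first coordinate of $p_\alpha(\alpha)$ is a fixed $t$.

There are $t'\supseteq t$ and $p\in P$ with
$\bv p\leq\bv{p^*}\wedge\bv{t'\notin T}$. Choose one of our $\alpha$
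with $\dom(p_\alpha)\setminus w$ disjoint from $\dom(p)$. Obtain $p'$
from $p_\alpha$ by deleting the coordinates in $w$ and replacing $t$
by $t'$ at coordinate $\alpha$. Then the nonzero element
$\bv{p\cup p'}$ forces $g_\alpha\in[T]$, $t'\subseteq g_\alpha$ and
$t'\notin T$, a contradiction.
\end{proof}

\section{Rows and retractions}

From now on $\kappa$ is a regular uncountable cardinal. Homomorphisms
are only required to preserve \emph{finite} Boolean operations.
A \textit{retraction} of $B$ onto a subalgebra $A$ is a homomorphism
$\psi:B\to A$ that is the identity on $A$. It acts on names by
$\psi(y)=\psi\circ y$. We use Sikorski's extension theorem
\cite{Sik} in the following form.

\begin{proposition}\label{sik}
If $A$ is a complete Boolean algebra and $e:A\to A'$ is an injective
homomorphism into any Boolean algebra, then there is a homomorphism
$\rho:A'\to A$ such that $\rho\circ e$ is the identity.
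\end{proposition}

Each stage of our matrix will be an object of the following kind. We
refer to $B_i$ as its $i$-th row.

\begin{definition}
A system $\mathbf B$ consists of a complete ccc Boolean algebra $B$,
a $\subseteq$-increasing sequence $\langle B_i:i<\kappa\rangle$ of
complete subalgebras with union $B$, and retractions
$\psi_{k,n}:B\to B_k$ for $k<\kappa$ and $n<\omega$, such that
\begin{enumerate}
\item[(D)] if $i<j<\kappa$, $m<\omega$ and $b\in B_j^+$, then
$\psi_{k,n}(b)\neq0$ for some $k\in[i,j)$ and $n\geq m$.
\end{enumerate}
A system $\mathbf B'$ extends $\mathbf B$ if $B$ is a complete
subalgebra of $B'$, $B_i\subseteq B'_i$ for all $i$, and
$\psi_{k,n}\subseteq\psi'_{k,n}$ for all $k,n$.
\end{definition}

Since $\kappa$ is regular and uncountable,
$B^\omega=\bigcup_{i<\kappa}B_i^\omega$. Condition (D) is a relative
form of $\sigma$-centeredness. The names $\psi_{k,n}(y)$ play the part
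of the countably many ground model approximations to a name in a
$\sigma$-centered poset, as used in \cite{JS}.

The next lemma will produce systems at both successor and limit stages.

\begin{lemma}\label{assemble}
Let $B$ be a complete ccc Boolean algebra. Let
$\langle D_i:i<\kappa\rangle$ be a $\subseteq$-increasing sequence of
subsets of $B^+$ with dense union, such that $1\in D_0$ and each
$D_i\cup\{0\}$ is closed under finite meets. Suppose that the sets
$R_{k,n}\subseteq D_k\times B$, for $k<\kappa$ and $n<\omega$, satisfy:
\begin{enumerate}[\upshape(a)]
\item if $r<\omega$, $(d_l,p_l)\in R_{k,n}$ for $l<r$, and $d\in D_k$
is below every $d_l$, then $d\wedge\bigwedge_{l<r}p_l\neq0$;
\item if $i<j<\kappa$, $m<\omega$ and $p\in D_j$, then there are
$k\in[i,j)$, $n\geq m$ and $d$ with $(d,p)\in R_{k,n}$.
\end{enumerate}
Let $B_i$ be the set of joins of subsets of $D_i$. Then the $B_i$ are
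the rows of a system on $B$ in which $d\leq\psi_{k,n}(p)$ whenever
$(d,p)\in R_{k,n}$.
\end{lemma}

\begin{proof}
Call $d\in D_i$ an $i$-reduction of $p$ if every member of $D_i$ below
$d$ is compatible with $p$. Fix $i$. We show by induction on $j$ that
every $p\in D_j$ has an $i$-reduction. If $j\leq i$, take $p$ itself.
Otherwise (b) and (a) give a $k$-reduction $d$ of $p$ with
$i\leq k<j$, and by induction $d$ has an $i$-reduction $d'$. If
$d''\in D_i$ is below $d'$, then $d''\wedge d$ is a member of $D_k$
below $d$, and so it is compatible with $p$. Thus $d'$ is an
$i$-reduction of $p$.

The set $B_i$ is closed under arbitrary joins. To see that it is
closed under complements, let $a\in B_i$ and let
$a'=\bigvee\{d\in D_i:d\wedge a=0\}$. Suppose that $a\vee a'\neq1$.
Take $p\in\bigcup_jD_j$ disjoint from $a\vee a'$, and an $i$-reduction
$d$ of $p$. Then $d\not\leq a'$, so $d$ is compatible with some
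$d'\in D_i$ below $a$. Now $d\wedge d'\in D_i$ is below $d$ and
disjoint from $p$, which is impossible. Hence $B_i$ is a complete
subalgebra, and $D_i$ is dense in it. Every element of $B$ is the join
of a countable subset of $\bigcup_iD_i$, so $B=\bigcup_iB_i$.

Fix $k,n$ and let $I$ be the ideal of $B$ generated by the elements
$d\wedge\neg p$ for $(d,p)\in R_{k,n}$. We claim that
$I\cap B_k=\{0\}$. Suppose that $a\in B_k^+$ and
$a\leq\bigvee_{l<r}(d_l\wedge\neg p_l)$, where $(d_l,p_l)\in R_{k,n}$.
Choose $d\in D_k$ below $a$ such that, for each $l$, either
$d\leq d_l$ or $d\wedge d_l=0$. Then
$d\wedge\bigwedge\{p_l:d\leq d_l\}=0$, contrary to (a).

So the quotient map $B\to B/I$ is injective on $B_k$. Composing it
with the homomorphism $B/I\to B_k$ from Proposition \ref{sik}, we get
a retraction $\psi_{k,n}$ that vanishes on $I$. This means that
$d\leq\psi_{k,n}(p)$ for $(d,p)\in R_{k,n}$. Finally, (D) follows from
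(b), since $D_j$ is dense in $B_j$.
\end{proof}

\section{The construction of the matrix}

We will twice use the following remark. If two homomorphisms satisfy
$\psi(b)\leq\psi'(b)$ for all $b$ in a subalgebra, then they agree on
it, as one sees by taking complements. Limit stages need no special
hypothesis.

\begin{lemma}\label{limit}
Let $\delta$ be a limit ordinal and let
$\langle B^\alpha:\alpha\leq\delta\rangle$ be a finite support
iteration of ccc posets. Suppose that for $\alpha<\delta$ we have
systems $\mathbf B^\alpha$ on $B^\alpha$, each extending the earlier
ones. Then there is a system $\mathbf B^\delta$ on $B^\delta$
extending all of them, in which $\bigcup_{\alpha<\delta}B^\alpha_i$ is
dense in $B^\delta_i$ for every $i$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{assemble} with
$D_i=\bigcup_{\alpha<\delta}(B_i^\alpha)^+$ and
\[
R_{k,n}=\{(\psi^\alpha_{k,n}(p),p):\alpha<\delta,\ p\in B^\alpha,\
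\psi^\alpha_{k,n}(p)\neq0\}.
\]
In the situation of (a), we have
$\psi^\alpha_{k,n}(d\wedge\bigwedge_lp_l)=d\neq0$ for all large enough
$\alpha<\delta$. Condition (b) follows from (D) for the systems
$\mathbf B^\alpha$. The resulting retractions extend the earlier ones
by the remark above.
\end{proof}

At a successor stage we choose a filter base $\F$ and the first row
$i_*$ that is to contain the generic set $\ell$. The Cohen function
$g$ goes into every row. The retractions onto rows below $i_*$ will
send $\ell$ to the finite sets $g(n)$.

\begin{definition}\label{adm}
Let $\mathbf B$ be a system and let $i_*<\kappa$. A filter base $\F$
over $B$ is $i_*$-admissible if, whenever $i_*\leq i<j<\kappa$,
$m<\omega$, $b\in B_j^+$ and $E\in\F\cap B_j^\omega$, there are
$k\in[i,j)$, $n\geq m$ and $E'\in\F\cap B_k^\omega$ such that
\[
\psi_{k,n}(b)\wedge\bv{E'\subseteq\psi_{k,n}(E)}\neq0 .
\]
\end{definition}

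Any filter base contained in $B_{i_*}^\omega$ is $i_*$-admissible: use
(D) and take $E'=E$.

\begin{lemma}\label{succ}
Let $\F$ be $i_*$-admissible for the system $\mathbf B$. Put
\[
Q_i=\begin{cases}
C\times\{\emptyset\}\times\{\omega\}&\text{if } i<i_*,\\
C\times2^{<\omega}\times(\F\cap B_i^\omega)&\text{if } i_*\leq i<\kappa.
\end{cases}
\]
Then there is a system $\mathbf B'$ on $B[\F]$ extending $\mathbf B$
such that
\begin{enumerate}
\item $D_i=\{b\wedge\bv q:b\in B_i^+,\ q\in Q_i\}$ is a dense subset
of $B'_i$ for each $i<\kappa$;
\item $\ell$ is a name over $B'_{i_*}$, and $\psi'_{k,n}(\ell)$ is the
name for $g(n)$ whenever $k<i_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (Q1) and (Q2), the sets $D_i$ are as required in Lemma
\ref{assemble}. Given $k$ and $n$, write $\psi$ for $\psi_{k,n}$, and
let $L$ be $\ell$ if $k\geq i_*$ and $g(n)$ if $k<i_*$. Let $R_{k,n}$
consist of all pairs $(d,\,b\wedge\bv{(t,s,E)})$ such that $d\in D_k$,
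$b\in B$, $(t,s,E)\in Q(\F)$ and
\begin{equation}\label{target}
d\leq\psi(b)\wedge\bv{t\subseteq g\text{ and }L\in[s,\psi(E)]}.
\end{equation}

\begin{fact}
Condition (a) of Lemma \ref{assemble} holds.
\end{fact}

Suppose that $d\in D_k$ satisfies \eqref{target} for each of
$(b_l,t_l,s_l,E_l)$, $l<r$, and let
$p_l=b_l\wedge\bv{(t_l,s_l,E_l)}$. Write $d=a\wedge\bv{(t,s,E)}$ with
$a\in B_k^+$ and $(t,s,E)\in Q_k$. We are free to shrink $d$ within
$D_k$, so assume that $|t|>n$ and that $|t|\geq|t_l|$ for all $l$.
If $k\geq i_*$, extend $s$ by zeros so that $|s|\geq|s_l|$ for all
$l$, and put $s^*=s$. If $k<i_*$, then $(s,E)=(\emptyset,\omega)$, and
we let $s^*$ be an initial segment of the characteristic function of
$t(n)$ that is at least as long as every $s_l$.

In both cases $d$ forces $L\cap|s^*|=(s^*)^{-1}(1)$. It follows from
\eqref{target} that $t_l\subseteq t$ and $s_l\subseteq s^*$ for all
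$l$, and that $d\leq\psi(c)$, where $c\in B$ is the finite meet
\[
c=\bigwedge_{l<r}\Bigl(b_l\wedge
\bigwedge\{E_l(x):|s_l|\leq x<|s^*|,\ s^*(x)=1\}\Bigr).
\]
By (Q1) this gives $a\leq\psi(c)$. Hence $\psi(a\wedge c)=a\neq0$, and
so $a\wedge c\neq0$. By (Q1) again,
\[
a\wedge c\wedge\bv{(t,\,s^*,\,E\cap\textstyle\bigcap_{l<r}E_l)}
\]
is nonzero. This element is below $d$ and below every $p_l$.

\begin{fact}
Condition (b) of Lemma \ref{assemble} holds.
\end{fact}

Let $i<j$ and $m$ be given, and let $p=b\wedge\bv{(t,s,E)}$ with
$b\in B_j^+$ and $(t,s,E)\in Q_j$. Suppose first that $j>i_*$.
Admissibility, applied to $\max\{i,i_*\}<j$, gives $k$ with
$\max\{i,i_*\}\leq k<j$, $n\geq m$ and $E'\in\F\cap B_k^\omega$ such
that
\[
a=\psi_{k,n}(b)\wedge\bv{E'\subseteq\psi_{k,n}(E)}\in B_k^+ .
\]
Then $d=a\wedge\bv{(t,s,E')}$ is in $D_k$ and satisfies
\eqref{target}.

Now suppose that $j\leq i_*$. By (D) there are $k\in[i,j)$ and
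$n\geq\max\{m,|t|\}$ with $\psi_{k,n}(b)\neq0$. Choose
$t'\supseteq t$ with $t'(n)=s^{-1}(1)$. Here $L=g(n)$, and the finite
set $s^{-1}(1)$ belongs to $[s,X]$ for every $X\subseteq\omega$. So
$d=\psi_{k,n}(b)\wedge\bv{(t',\emptyset,\omega)}$ satisfies
\eqref{target}.

\medskip

Lemma \ref{assemble} now gives a system $\mathbf B'$ satisfying (1),
with $B_i\subseteq B_i'$ for all $i$. Taking
$(t,s,E)=(\emptyset,\emptyset,\omega)$ in \eqref{target} shows that
$\psi_{k,n}(b)\leq\psi'_{k,n}(b)$ for all $b\in B$. Hence $\mathbf B'$
extends $\mathbf B$.

The elements $\bv{\ell\in[s,\omega]}$ are in $D_{i_*}$, so $\ell$ is a
name over $B'_{i_*}$. Let $k<i_*$. Since $\bv{g(n)\in[s,\omega]}$ is a
join of members of $D_k$, \eqref{target} yields
\[
\bv{g(n)\in[s,\omega]}\leq\psi'_{k,n}(\bv{\ell\in[s,\omega]}).
\]
As $s$ ranges over the sequences of a fixed length, each side runs
through finitely many disjoint elements with join $1$. So equality
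holds, and (2) follows.
\end{proof}

\begin{definition}
A matrix of length $\gamma$ is a sequence of systems
$\langle\mathbf B^\alpha:\alpha\leq\gamma\rangle$, together with pairs
$(\F_\alpha,i_\alpha)$ for $\alpha<\gamma$, such that
\begin{enumerate}
\item $\mathbf B^0$ is the unique system on $\{0,1\}$;
\item $\F_\alpha$ is $i_\alpha$-admissible for $\mathbf B^\alpha$, and
$\mathbf B^{\alpha+1}$ is obtained from it by Lemma \ref{succ};
\item for limit $\delta$, $\mathbf B^\delta$ is obtained by Lemma
\ref{limit}.
\end{enumerate}
\end{definition}

\begin{corollary}\label{rows}
Consider a matrix of length $\gamma$, an ordinal $i<\kappa$ and an
uncountable cardinal $\theta$. If $|\F_\alpha|<\theta$ whenever
$i_\alpha\leq i$, then $B^\gamma_i$ is a $\theta$-thin subalgebra of
$B^\gamma$.
\end{corollary}

\begin{proof}
Let $Q_i^\alpha$ be the set $Q_i$ of Lemma \ref{succ} at stage
$\alpha$. It has size less than $\theta$. By induction on $\gamma$,
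using Lemmas \ref{limit} and \ref{succ}, the elements $\bv p$ with
$p(\alpha)\in Q_i^\alpha$ for all $\alpha\in\dom(p)$ form a dense
subset of $B_i^\gamma$.
\end{proof}

\section{Producing admissible filter bases}

Say that a filter base $\F$ \textit{measures} a name $y$ if some
$E\in\F$ is forced to belong to $\{y,\omega\setminus y\}$. In that
case $y$ does not split the set $\ell$ added by $Q(\F)$. The remaining
ingredient is the following.

\begin{lemma}\label{measure}
Let $\mathbf B$ be a system and let $\Y\subseteq B^\omega$. There is a
filter base of size at most $|\Y|+\kappa$ that measures every member
of $\Y$ and is $i$-admissible for every $i<\kappa$.
\end{lemma}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
If $\lambda$ is regular, let $\theta_i=\lambda$ for all $i<\kappa$.
Otherwise let $\langle\theta_i:i<\kappa\rangle$ be an increasing
sequence of regular cardinals above $\kappa$ with supremum $\lambda$.
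In either case, each cardinal below $\lambda$ is below some
$\theta_i$.

We build a matrix of length $\nu$ with $|\F_\alpha|<\theta_{i_\alpha}$
for all $\alpha$. Since $\nu^{<\lambda}=\nu$, each $B^\alpha$ will
have size at most $\nu$, and there will be at most $\nu$ sets of fewer
than $\lambda$ names over it. Also $\cf(\nu)\geq\lambda$ by K\"onig's
theorem. Hence, by the ccc, any set of fewer than $\lambda$ names over
$B^\nu$ is a set of names over some $B^\alpha$ with $\alpha<\nu$. The
usual bookkeeping therefore lets us arrange the following.
\begin{enumerate}[(A)]
\item For each set $\Y$ of fewer than $\lambda$ names over $B^\nu$,
some $\F_\alpha$ measures every member of $\Y$. Here we use Lemma
\ref{measure}, and choose $i_\alpha$ with
$|\Y|+\kappa<\theta_{i_\alpha}$.
\item Each filter base over $B^\nu$ of size less than $\kappa$ occurs
as some $\F_\alpha$. Here we choose $i_\alpha$ with
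$\F_\alpha\subseteq(B^\alpha_{i_\alpha})^\omega$.
\item For each $j<\kappa$ there is a stage $\alpha(j)$ with
$\F_{\alpha(j)}=\{\omega\}$ and $i_{\alpha(j)}=j+1$.
\end{enumerate}
At any unused stage take $\F_\alpha=\{\omega\}$ and $i_\alpha=0$.
We force with $B^\nu$, and drop the superscript $\nu$ from now on.
This algebra is ccc and forces $\mathfrak c\leq\nu$.

\begin{fact}
$B$ forces $\mathfrak s=\nonM=\lambda$ and
$\covM=\mathfrak d=\mathfrak c=\nu$.
\end{fact}

By (A), $\mathfrak s\geq\lambda$. A meager set in the extension is
covered by the sets of branches of countably many nowhere dense trees.
The countably many Boolean values describing these trees lie in a
single row $B_i$, which is $\theta_i$-thin by Corollary \ref{rows}.
By Lemma \ref{luzin}, the meager set contains $g_\alpha$ for fewer
than $\theta_i\leq\lambda$ many $\alpha$. Thus
$\{g_\alpha:\alpha<\lambda\}$ is non-meager, and
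$\mathfrak s\leq\nonM\leq\lambda$. Since $\lambda\leq\cf(\nu)$, it
also follows that fewer than $\nu$ meager sets cannot cover
$\{g_\alpha:\alpha<\nu\}$. So $\covM\geq\nu$.

\begin{fact}
$B$ forces $\mathfrak p\geq\kappa$.
\end{fact}

Given fewer than $\kappa$ names, let $a$ be the Boolean value of the
statement that all their finite intersections are infinite. Replace
each of these names $y$ by $y\cup\overline{\neg a}$, add $\omega$, and
close under finite intersections. The result is a filter base of size
less than $\kappa$. By (B), $a$ forces that the given family has an
infinite pseudointersection.

\begin{fact}
$B$ forces $\mathfrak b\leq\kappa$.
\end{fact}

We show that the increasing enumerations of the sets
$\ell_{\alpha(j)}$, $j<\kappa$, form an unbounded family. Let $f$ be
forced to belong to $\omega^\omega$. Choose $j$ such that all the
values $\bv{f(x)=z}$ are in $B_j$, and put $\ell=\ell_{\alpha(j)}$.
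Suppose that some condition forces $f$ to eventually dominate the
enumeration of $\ell$. After adding a constant to $f$, we have a
$b\in B^+$ such that
\begin{equation}\label{bound}
b\wedge\bv{f(x)=z}\leq\bv{\,|\ell\cap(z+1)|>x\,}
\quad\text{for all }x,z\in\omega .
\end{equation}
Let $j'>j$ be least such that some $b\in B_{j'}^+$ satisfies
\eqref{bound}, and fix such a $b$. By (D) there are $k\in[j,j')$ and
$n$ with $\psi_{k,n}(b)\neq0$. The right side of \eqref{bound} is a
finite Boolean combination of values of $\ell$, and $\psi_{k,n}$ fixes
each $\bv{f(x)=z}$. So \eqref{bound} remains true with
$\psi_{k,n}(b)$ and $\psi_{k,n}(\ell)$ in place of $b$ and $\ell$.

Now apply Lemma \ref{succ}(2). If $k>j$, then
$\psi_{k,n}(\ell)=\ell$, which contradicts the minimality of $j'$. If
$k=j$, then $\psi_{k,n}(b)$ forces that the finite set
$g_{\alpha(j)}(n)$ has more than $x$ elements for every $x$, which is
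absurd.

\medskip

As $\mathfrak p\leq\mathfrak h\leq\mathfrak b$, these three facts
prove the theorem.
\end{proof}

It remains to prove Lemma \ref{measure}. The filter base will be a
small part of an ultrafilter on $\omega$ which, in each row, is a
limit of its own pullbacks along the retractions onto lower rows. In
the next lemma, $u(y)$ should be read as the Boolean value of the
statement that $y$ belongs to this ultrafilter.

\begin{lemma}\label{ultra}
For every system $\mathbf B$ there is a homomorphism
$u:B^\omega\to B$ such that
\begin{enumerate}
\item $u$ maps $B_j^\omega$ into $B_j$ for all $j<\kappa$, and
$u(\bar b)=b$ for all $b\in B$;
\item $u(y)=0$ if $y(x)=0$ for all but finitely many $x$;
\item if $i<j<\kappa$, $m<\omega$, $y\in B_j^\omega$, $b\in B_j^+$ and
$b\leq u(y)$, then there are $k\in[i,j)$ and $n\geq m$ such that
\[
\psi_{k,n}(b)\wedge u(\psi_{k,n}(y))\neq0 .
\]
\end{enumerate}
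\end{lemma}

\begin{proof}
By recursion on $j<\kappa$ we define homomorphisms
$u_j:B_j^\omega\to B_j$, each extending the earlier ones, with
$u_j(\bar b)=b$ for $b\in B_j$. Then $u$ will be their union.

The map $b\mapsto\bar b$ embeds $B_0$ in the quotient of $B_0^\omega$
by the ideal of eventually zero sequences. Proposition \ref{sik} gives
a $u_0$ that vanishes on this ideal. This already ensures (2), because
an eventually zero name over $B$ is below an eventually zero name with
values in $\{0,1\}$.

Let $j>0$. In the product $\prod_{k<j,\,n<\omega}B_k$, let $J$ be the
ideal of those families $\langle a_{k,n}\rangle$ for which there are
$i<j$ and $m<\omega$ such that $a_{k,n}=0$ whenever $k\geq i$ and
$n\geq m$. Let $A$ be the quotient by $J$. Define homomorphisms
$e:B_j\to A$ and $v:B_j^\omega\to A$ by
\[
e(b)=\langle\psi_{k,n}(b)\rangle/J,\qquad
v(y)=\langle u_k(\psi_{k,n}(y))\rangle/J .
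\]
Condition (D) says that $e$ is injective. By Proposition \ref{sik}
there is a homomorphism $\rho:A\to B_j$ with $\rho\circ e$ the
identity. Put $u_j=\rho\circ v$.

Since $v(\bar b)=e(b)$, we have $u_j(\bar b)=b$. If $i<j$ and
$y\in B_i^\omega$, then for all $k\in[i,j)$ and all $n$,
\[
u_k(\psi_{k,n}(y))=u_i(y)=\psi_{k,n}(u_i(y)).
\]
So $v(y)=e(u_i(y))$, and $u_j$ extends $u_i$. Finally, if $b\in B_j^+$
and $b\leq u_j(y)$, then $\rho(e(b)\wedge v(y))=b\neq0$. Therefore
$e(b)\wedge v(y)\neq0$, which is the assertion of (3).
\end{proof}

\begin{proof}[Proof of Lemma \ref{measure}]
Take $u$ from Lemma \ref{ultra}. Let $N$ be the least subalgebra of
$B^\omega$ that includes $\Y$ and is closed under the map
$y\mapsto\overline{u(y)}$ and under every $\psi_{k,n}$. There are at
most $\kappa$ of these operations, so $|N|\leq|\Y|+\kappa$. Define
\[
\F=\{E\in N:u(E)=1\}.
\]
This set contains $\omega$ and is closed under finite intersections.
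If $E\in\F$, $r<\omega$ and $b=\bv{E\subseteq r}$, then $\bar b\cap E$
is eventually zero, so $b=u(\bar b\cap E)=0$. Thus each member of $\F$
is forced to be infinite, and $\F$ is a filter base.

Given $y\in\Y$, let $a=u(y)$ and
$E=(y\cap\bar a)\cup((\omega\setminus y)\cap\overline{\neg a})$. Then
$E\in N$ and $u(E)=a\vee\neg a=1$. So $E$ witnesses that $\F$ measures
$y$.

To check admissibility, let $i<j<\kappa$, $m<\omega$, $b\in B_j^+$ and
$E\in\F\cap B_j^\omega$. By Lemma \ref{ultra}(3) there are
$k\in[i,j)$ and $n\geq m$ such that $\psi_{k,n}(b)\wedge a\neq0$,
where now $a=u(\psi_{k,n}(E))\in B_k$. The name
$E'=\psi_{k,n}(E)\cup\overline{\neg a}$ belongs to $N\cap B_k^\omega$
and has $u(E')=1$, so it is in $\F\cap B_k^\omega$. Since
$a\leq\bv{E'\subseteq\psi_{k,n}(E)}$, it is as required in Definition
\ref{adm}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Blass} A. Blass,
\textit{Combinatorial cardinal characteristics of the continuum},
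Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BS} A. Blass and S. Shelah,
\textit{Ultrafilters with small generating sets},
Israel J. Math. \textbf{65} (1989), 259--271.

\bibitem{Brendle} J. Brendle,
\textit{Larger cardinals in Cicho\'n's diagram},
J. Symbolic Logic \textbf{56} (1991), 795--810.

\bibitem{BF} J. Brendle and V. Fischer,
\textit{Mad families, splitting families and large continuum},
J. Symbolic Logic \textbf{76} (2011), 198--208.

\bibitem{DS} A. Dow and S. Shelah,
\textit{On the cofinality of the splitting number},
Indag. Math. (N.S.) \textbf{29} (2018), 382--395; arXiv:1801.02517.

\bibitem{DS2} A. Dow and S. Shelah,
\textit{On the bounding, splitting, and distributivity numbers},
Comment. Math. Univ. Carolin. \textbf{64} (2023), 331--351.

\bibitem{JS} H. Judah and S. Shelah,
\textit{The Kunen--Miller chart (Lebesgue measure, the Baire property,
Laver reals and preservation theorems for forcing)},
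J. Symbolic Logic \textbf{55} (1990), 909--927.

\bibitem{Mild} H. Mildenberger,
\textit{Groupwise dense families},
Arch. Math. Logic \textbf{40} (2001), 93--112.

\bibitem{Sik} R. Sikorski,
\textit{A theorem on extension of homomorphisms},
Ann. Soc. Polon. Math. \textbf{21} (1948), 332--335.

\end{thebibliography}

\end{document}
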